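\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A Direct Proof of the Equivalence Criterion for Gaussian Processes with Mat\'ern Covariogram on Compact Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaussian processes with Mat\'ern covariogram are standard models for data on compact Riemannian manifolds. Li, Tang and Banerjee determined when two such processes have equivalent laws. In dimension at most three, the smoothness and one microergodic parameter must agree, and in higher dimensions all three parameters must agree. The existing proofs combine a dichotomy theorem, due to Feldman and H\'ajek or to Kakutani, with Weyl's law. We give a short proof that invokes none of these results. Equivalence and orthogonality are both read off from the mean and variance of one log-likelihood ratio. The dimension enters through a single fact, that the normalising constant of the Mat\'ern covariogram is finite exactly for positive smoothness, and we prove this by counting linear equations. The argument also produces the Radon--Nikodym derivative, which we evaluate on the circle.
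\end{abstract}

\section{Introduction}

Gaussian processes are used throughout spatial statistics and machine learning to describe dependence, and the Mat\'ern covariogram is a common choice because its variance, decay and smoothness can be adjusted separately \citep{stein}. When the inputs lie on a curved domain, such as the globe or the surface of an organ, the covariogram is defined through the Laplace--Beltrami operator. This construction originates with \citet{whittle} and was developed on manifolds by \citet{lindgren} and \citet{borovitskiy}.

On a compact domain, collecting more data means observing one realisation more densely. Two parameter values with equivalent Gaussian measures cannot then be told apart consistently, so inference begins with deciding which measures are equivalent. \citet[Theorem~4]{li} settled this question on compact Riemannian manifolds of every dimension. They derive a series test from the operator form of the Feldman--H\'ajek theorem \citep{feldman,hajek} and then apply Weyl's law for the eigenvalues. \citet[Corollary~3.3]{bolin} use the same two tools for Whittle--Mat\'ern fields on bounded Euclidean domains. \citet{korte} work with the theorem of \citet{kakutani} on product measures, which lets them treat some non-Gaussian processes, and they also take Weyl's law as given. These three proofs are the closest to ours. Each delegates its probabilistic part and its geometric part to a general theorem.

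Our contribution is a proof of the full theorem of \citet{li} in which both parts are done directly, in about two pages. It uses no Hilbert--Schmidt operators, Hellinger integrals, martingales, uniform integrability or eigenvalue asymptotics. From probability we need Chebyshev's inequality, Fatou's lemma and the Borel--Cantelli lemma. From analysis we need the eigenbasis that defines the model and Fourier series on a cube. Two observations keep the proof short. First, once the likelihood ratios have a positive limit, independence of the remaining coefficients identifies that limit as a density up to a constant, and the constant is irrelevant to equivalence. Second, the sum that decides the theorem is comparable to the Mat\'ern normalising constant at smoothness $2-d/2$, where $d$ is the dimension.

The individual devices have classical sources. Comparing the mean and variance of a log-likelihood ratio goes back to \citet{hajek}; see also \citet[Chapter~4]{stein} and, for Mat\'ern fields, \citet[Section~3]{pillai}. Splitting off an independent tail is in the spirit of \citet{kakutani} and \citet{lepage}. Our eigenvalue count is a crude form of the comparison with cubes due to Weyl and Courant \citep[Chapter~VI]{courant}. We claim only the simplification obtained by arranging them as below.

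Section~\ref{sec:euclid} recalls the Euclidean results. Section~\ref{sec:manifold} defines the model and states the theorem, and Section~\ref{sec:circle} works out the circle. The complete proofs are in the Appendix.

\section{Gaussian processes in Euclidean spaces}\label{sec:euclid}

Consider the stationary Mat\'ern process with variance $\sigma^2$, decay $\alpha$ and known smoothness $\nu$, observed on a bounded open subset of $\RR^d$. Its spectral density is proportional to $\sigma^2\alpha^{2\nu}(\alpha^2+\|u\|^2)^{-\nu-d/2}$. For $d\le 3$, \citet{zhang} showed that two such measures are equivalent precisely when they share the value of $\sigma^2\alpha^{2\nu}$. Distinct parameters give orthogonal measures for $d\ge5$ \citep{anderes} and for $d=4$ \citep{pillai}. \citet{castruccio} treats all dimensions together within a larger class of models. Fourier coefficients computed from a bounded Euclidean domain are correlated, and this complicates those proofs. On a compact manifold the coefficients are independent, and we make full use of that. None of the results of this section is needed below.

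\section{Gaussian processes on compact Riemannian manifolds}\label{sec:manifold}

Let $\MM$ be a smooth compact Riemannian manifold of dimension $d\ge1$, without boundary. Integrals over $\MM$ are taken with respect to the volume measure. We use the standard spectral decomposition of the Laplace--Beltrami operator: $L^2(\MM)$ has an orthonormal basis $f_0,f_1,\dots$ of smooth eigenfunctions of $-\Delta_g$, with eigenvalues $0=\lambda_0\le\lambda_1\le\cdots$ tending to infinity, and every Lipschitz function $u$ satisfies
\begin{equation}\label{eq:energy}
\int_\MM u^2=\sum_l\langle u,f_l\rangle^2,\qquad
\int_\MM|\nabla u|^2=\sum_l\lambda_l\langle u,f_l\rangle^2 .
\end{equation}

\subsection{Mat\'ern covariogram on compact Riemannian manifolds}

We keep the parametrisation of \citet{li}.

\begin{definition}\label{def:matern}
For $\sigma^2,\alpha,\nu>0$, put
\[
C_{\nu,\alpha}=\sum_{l=0}^\infty(\alpha^2+\lambda_l)^{-\nu-d/2},\qquad
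\tau=\frac{\sigma^2}{C_{\nu,\alpha}},\qquad
\rho(l)=\tau\,(\alpha^2+\lambda_l)^{-\nu-d/2}.
\]
The Mat\'ern covariogram is $k(x,y)=\sum_l\rho(l)f_l(x)f_l(y)$. The corresponding Gaussian measure is the law on $L^2(\MM)$ of $Z=\sum_l X_lf_l$, where the $X_l$ are independent $\mathcal N(0,\rho(l))$ variables.
\end{definition}

The coefficients $X_l=\langle Z,f_l\rangle$ generate the Borel $\sigma$-field of $L^2(\MM)$. The series $C_{\nu,\alpha}$ can be written down for any real $\nu$, and the next lemma is the only further geometric fact we need.

\begin{lemma}\label{lem:C}
For $\alpha>0$ and $\nu\in\RR$, we have $C_{\nu,\alpha}<\infty$ if and only if $\nu>0$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:C}.
\end{proof}

Convergence for $\nu>0$ is already presupposed by Definition~\ref{def:matern}. We prove it nonetheless, so that no eigenvalue estimate has to be quoted.

\subsection{Identifiability}

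Write $P_1\equiv P_2$ if the two measures have the same null sets, and $P_1\perp P_2$ if some event has probability one under $P_1$ and zero under $P_2$.

\begin{theorem}[\citealp{li}]\label{thm:main}
For $i=1,2$, let $P_i$ be the Mat\'ern Gaussian measure with parameters $\{\sigma_i^2,\alpha_i,\nu_i\}$.
\begin{enumerate}
\item[(A)] For $d\le3$, $P_1\equiv P_2$ holds exactly when $\nu_1=\nu_2$ and $\sigma_1^2/C_{\nu_1,\alpha_1}=\sigma_2^2/C_{\nu_2,\alpha_2}$.
\item[(B)] For $d\ge4$, $P_1\equiv P_2$ holds exactly when $\nu_1=\nu_2$, $\sigma_1^2=\sigma_2^2$ and $\alpha_1=\alpha_2$.
\end{enumerate}
In all other cases $P_1\perp P_2$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The proof explains the threshold as follows. Suppose that $\nu$ and $\tau$ agree and $\alpha_1\ne\alpha_2$. Then coefficient $l$ contributes a variance of order $(\alpha_1^2+\lambda_l)^{-2}$ to the log-likelihood ratio, so the total variance is comparable to $C_{2-d/2,\,\alpha_1}$. The decay parameter therefore escapes identification exactly when $2-d/2$ is an admissible smoothness, that is, when $d\le3$.

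\begin{remark}
Like \citet{li}, we regard $P_i$ as a measure on $L^2(\MM)$. The theorem also holds for the laws of $\{Z(x):x\in\MM\}$ on the cylinder $\sigma$-field of $\RR^\MM$. To see this, recall that the series for $k$ converges uniformly, so $k$ is continuous \citep[Proposition~2.2]{korte}. Hence $X_l=\int_\MM Zf_l$ exists as a mean-square integral under $P_1+P_2$. Under $P_i$ the $X_l$ are independent $\mathcal N(0,\rho_i(l))$ variables, and
\[
\EE_i\Big(Z(x)-\sum_{l<n}X_lf_l(x)\Big)^2=\sum_{l\ge n}\rho_i(l)f_l(x)^2\longrightarrow0 .
\]
Thus the coefficients and the point values generate the same $\sigma$-field up to sets that are null for both measures, and Appendix~\ref{app:main} applies unchanged.
\end{remark}

\section{Mat\'ern on the circle}\label{sec:circle}

When $P_1\equiv P_2$, the proof shows that $\mathrm dP_2/\mathrm dP_1$ is the limit of the likelihood ratios \eqref{eq:L}; see Remark~\ref{rem:density}. As an illustration, take the circle of length one and $\nu=1/2$. The eigenvalues are $4\pi^2j^2$ for $j\in\ZZ$, so $C_{1/2,\alpha}=\coth(\alpha/2)/(2\alpha)$ and $\tau=2\sigma^2\alpha\tanh(\alpha/2)$. Suppose that $\tau_1=\tau_2=\tau$. Euler's product for the hyperbolic sine gives
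\[
\prod_{j\in\ZZ}\frac{\alpha_2^2+4\pi^2j^2}{\alpha_1^2+4\pi^2j^2}=\frac{\sinh^2(\alpha_2/2)}{\sinh^2(\alpha_1/2)},
\]
and letting $n\to\infty$ in \eqref{eq:L} yields
\[
\frac{\mathrm dP_2}{\mathrm dP_1}=\frac{\sinh(\alpha_2/2)}{\sinh(\alpha_1/2)}
\exp\Big\{-\frac{\alpha_2^2-\alpha_1^2}{2\tau}\int_{S^1}Z^2\Big\}.
\]
With $\tau$ fixed, a whole sample path thus informs about $\alpha$ only through the number $\int_{S^1}Z^2$.

\section{Discussion}

We have obtained the equivalence criterion for Mat\'ern measures from one likelihood computation and one eigenvalue count. Steps~2 and~3 of Appendix~\ref{app:main} use nothing about the spectral densities except that $\rho_1/\rho_2$ is bounded. They therefore also cover the squared exponential covariogram, for which $\rho(l)$ is proportional to $e^{-\lambda_l/(2\alpha^2)}$. If $\alpha_1\le\alpha_2$, the ratio $\rho_1/\rho_2$ is bounded, and it tends to one only when all parameters agree. This recovers Theorem~5 of \citet{li}.

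The argument does require the two covariograms to share an eigenbasis. It does not replace the operator methods of \citet{bolin} for variable coefficients, nor the localisation used by \citet{pillai} for stationary fields on Euclidean domains.

\appendix

\section{Proof of Lemma \ref{lem:C}}\label{app:C}

\begin{proof}
Cover $\MM$ by closed coordinate cubes $Q_1,\dots,Q_J$, each identified by a chart with $I=[0,\pi]^d$. For a function $u$ on $\MM$, let $u_j$ denote $u|_{Q_j}$ viewed as a function on $I$. By compactness there is a constant $K$ such that $\int_{Q_j}u^2$ and $\int_{Q_j}|\nabla u|^2$ are within a factor $K$ of the Euclidean integrals $\int_Iu_j^2$ and $\int_I|\nabla u_j|^2$. Fix an integer $m\ge1$. We use twice the fact that $N$ homogeneous linear equations in $N+1$ unknowns have a nonzero solution.

The $m^d$ functions $\prod_i\sin(p_it_i)$, $p\in\{1,\dots,m\}^d$, vanish on the boundary of $I$. Place them on $Q_1$ and extend them by zero to Lipschitz functions on $\MM$. Some nonzero combination $u$ of them is orthogonal to all $f_l$ with $l<m^d-1$. By \eqref{eq:energy} and Parseval's identity on $I$,
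\[
\lambda_{m^d-1}\int_\MM u^2\le\int_\MM|\nabla u|^2\le K\int_I|\nabla u_1|^2\le Kdm^2\int_Iu_1^2\le K^2dm^2\int_\MM u^2 .
\]

Next, a smooth function $w$ on $I$ has coefficients $a_p$ in the orthonormal basis formed by normalising $\prod_i\cos(p_it_i)$, $p\in\{0,1,\dots\}^d$, and $\int_I|\nabla w|^2\ge\sum_p|p|^2a_p^2$. (Integrate by parts in $t_i$ and apply Bessel's inequality to $\partial_iw$, with $\sin(p_it_i)$ in place of $\cos(p_it_i)$.) Some nonzero combination $u$ of $f_0,\dots,f_{Jm^d}$ is such that every $u_j$ has $a_p=0$ for all $p\in\{0,\dots,m-1\}^d$. The remaining indices have $|p|\ge m$, so
\[
m^2\int_\MM u^2\le Km^2\sum_j\int_Iu_j^2\le K\sum_j\int_I|\nabla u_j|^2\le K^2J\int_\MM|\nabla u|^2\le K^2J\lambda_{Jm^d}\int_\MM u^2 .
\]

Hence $\lambda_{m^d-1}\le K^2dm^2$ and $\lambda_{Jm^d}\ge m^2/(K^2J)$ for every $m$. Since the eigenvalues are non-decreasing, $\lambda_l/l^{2/d}$ stays between two positive constants for $l\ge J$. The terms of $C_{\nu,\alpha}$ are therefore comparable to $l^{-1-2\nu/d}$, which is summable if and only if $\nu>0$.
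\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{proof}
By symmetry assume $\nu_1\ge\nu_2$. Define
\[
c_l=\frac{\rho_1(l)}{\rho_2(l)}-1,\qquad v_n=\sum_{l<n}c_l^2,\qquad m_n=\sum_{l<n}\{c_l-\log(1+c_l)\}.
\]
Let $\FF_n$ be generated by $X_0,\dots,X_{n-1}$, and put $\xi_l=X_l/\sqrt{\rho_1(l)}$. Dividing the two normal densities shows that $P_2(A)=\EE_1[L_n\mathbf 1_A]$ for $A\in\FF_n$, where
\begin{equation}\label{eq:L}
L_n=\prod_{l<n}(1+c_l)^{1/2}e^{-c_l\xi_l^2/2}=e^{-(m_n+S_n)/2},\qquad S_n=\sum_{l<n}c_l(\xi_l^2-1).
\end{equation}
Under $P_1$ the $\xi_l$ are independent standard normal variables, so $S_n$ has mean zero and variance $2v_n$. To compare $m_n$ with $v_n$ we use the identity
\begin{equation}\label{eq:log}
c-\log(1+c)=c^2\int_0^1\frac{t\,\mathrm dt}{1+ct},\qquad c>-1.
\end{equation}

\medskip\noindent
\emph{Step 1: $v_\infty<\infty$ exactly under the conditions in (A) and (B).}
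As $l\to\infty$,
\[
1+c_l\sim(\tau_1/\tau_2)\,\lambda_l^{\nu_2-\nu_1}.
\]
Hence $1+c_l\le B$ for all $l$ and some $B\ge1$. Also $v_\infty=\infty$ unless $\nu_1=\nu_2$ and $\tau_1=\tau_2$, since otherwise $c_l\not\to0$. If both equalities hold, then with $s=\nu_1+d/2$ and $\delta=\alpha_2^2-\alpha_1^2$,
\[
c_l=\Big(1+\frac{\delta}{\alpha_1^2+\lambda_l}\Big)^{s}-1,\qquad\text{so}\qquad(\alpha_1^2+\lambda_l)\,c_l\longrightarrow s\delta .
\]
In this case $v_\infty<\infty$ if and only if $\delta=0$ or $\sum_l(\alpha_1^2+\lambda_l)^{-2}=C_{2-d/2,\,\alpha_1}$ is finite. By Lemma~\ref{lem:C}, the latter means $d\le3$. As $\sigma_i^2=\tau_iC_{\nu_i,\alpha_i}$, these are the conditions in (A) and (B).

\medskip\noindent
\emph{Step 2: if $v_\infty<\infty$, then $P_1\equiv P_2$.}
Here $c_l\to0$, so $m_n$ converges by \eqref{eq:log}. The sum $S_n$ has orthogonal terms and converges in $L^2(P_1)$. Thus, along a subsequence, $L_n$ converges $P_1$-almost surely to a limit $L\in(0,\infty)$. Since $\EE_1L_n=1$, Fatou's lemma gives $0<\EE_1L\le1$.

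The ratio $L/L_n$ is a function of $X_n,X_{n+1},\dots$, so it is independent of $\FF_n$ under $P_1$. For $A\in\FF_n$, therefore,
\[
\EE_1[L\mathbf 1_A]=\EE_1[L_n\mathbf 1_A]\;\EE_1[L/L_n]=P_2(A)\;\EE_1[L/L_n].
\]
Taking $A$ to be the whole space shows that $\EE_1[L/L_n]=\EE_1L$. Hence $P_2(A)=\EE_1[L\mathbf 1_A]/\EE_1L$ on the generating algebra $\bigcup_n\FF_n$, and so for every event $A$. The density $L/\EE_1L$ is strictly positive, so $P_1\equiv P_2$.

\medskip\noindent
\emph{Step 3: if $v_\infty=\infty$, then $P_1\perp P_2$.}
Since $1+c_lt\le B$ for $t\in[0,1]$, identity \eqref{eq:log} gives $m_n\ge v_n/(2B)\to\infty$. Let $A_n=\{S_n\ge-m_n/2\}$. On $A_n$ we have $L_n\le e^{-m_n/4}$. This bound and Chebyshev's inequality give, for large $n$,
\[
P_2(A_n)\le e^{-m_n/4},\qquad P_1(A_n^c)\le\frac{8v_n}{m_n^2}\le\frac{16B}{m_n}.
\]
Choose $n_j$ with $m_{n_j}\ge j^2$. By the Borel--Cantelli lemma, the event $\limsup_jA_{n_j}$ has probability zero under $P_2$ and probability one under $P_1$.
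\end{proof}

\begin{remark}\label{rem:density}
The constant $\EE_1L$ in Step~2 is in fact one, although the theorem does not need this. By Jensen's inequality, $\EE_1L=\EE_1[L/L_n]\ge e^{-(m_\infty-m_n)/2}\to1$. Hence $\mathrm dP_2/\mathrm dP_1=L=e^{-(m_\infty+S_\infty)/2}$. Expressions of this form, with a centred quadratic series and a regularised determinant, are familiar from quantum field theory \citep[see, e.g.,][]{dang}.
\end{remark}

\end{document}
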